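\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,booktabs,enumerate}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Maj}{Maj}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}[lemma]{Remark}

\title{On the rotation symmetry of homogeneous bent functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
St\u{a}nic\u{a} and Maitra conjectured that a homogeneous bent function of degree greater than $2$ is never rotation symmetric.
We study the structure fixed by the subgroups of the rotation group and show that the conjecture is true in degree $3$ and false in degree $4$.
The counterexamples are explicit, and the smallest of them has $508$ variables.
To our knowledge, no homogeneous bent function of degree greater than $3$ was known before, with or without symmetry.
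We also construct homogeneous bent functions of every degree $2^a+1$ which are invariant under the rotation by two positions.
\end{abstract}

\section{Introduction}
\label{sect:intro}
Bent functions \cite{Rot76} are the Boolean functions at the largest possible distance from the affine ones.
A Boolean function is \emph{homogeneous} if all its monomials have the same degree, and \emph{rotation symmetric} if it is invariant under a cyclic shift of its variables.
Quadratic bent functions with both properties are plentiful.
St\u{a}nic\u{a} and Maitra \cite{SM08} conjectured that there are none of higher degree.
The conjecture has been confirmed under various restrictions on the monomials or on the number of variables, see for example \cite{CS17,MCF10,Sta08,ZG13}.
As far as we know, it has remained open in every degree $d\geq3$.

Our main result disproves the conjecture and determines the first degree in which it fails.
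The proof is completed in Section~\ref{sect:quartic}.

\begin{theorem}\label{thm:main}
The smallest degree $d>2$ of a homogeneous rotation symmetric bent function is $4$. More precisely:
\begin{enumerate}[(a)]
\item There is no homogeneous rotation symmetric bent function of degree $3$.
\item Let $N\geq4$ be even and divisible by neither $7$ nor $127$.
Then there is a homogeneous rotation symmetric bent function of degree $4$ in $127N$ variables.
\end{enumerate}
\end{theorem}

Part (b) also answers an older question, in which no symmetry is required.
Homogeneous cubic bent functions were discovered in \cite{QSP00}, and many more were found by prescribing a group of symmetries \cite{CRB02}; see \cite{PP20} for later work.
For larger degrees we are only aware of negative results, which exclude degrees equal or close to half the number of variables \cite{MZYC07,XSPC04}.
It has been open whether any homogeneous bent function of degree greater than $3$ exists.

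Our starting point is the approach of Braun, Kiermaier and Naki\'c \cite{BKN16} to the automorphisms of a binary $q$-analog of the Fano plane.
They treat the primes in the group order separately, put the automorphisms into normal form, and obtain an obstruction from the blocks fixed by an involution.
For the groups that survive, they look for the design as a union of orbits of blocks \cite{KM76}.
We follow this plan with the monomials of a bent function as the blocks.
The blocks fixed by the involution rule out degree $3$.
In degree $4$ this obstruction disappears, and we assemble a bent function from orbits.
This last step is algebraic and needs no computer search.

Part (a) of Theorem~\ref{thm:main} is a consequence of the following statement, which does not assume homogeneity and is proved in Section~\ref{sect:cubic}.
For quadratic functions it is known, see \cite{GZLC12}.

\begin{theorem}\label{thm:fixed}
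Every rotation symmetric bent function of degree at most $3$ in $2m$ variables contains the monomials $x_ix_{i+m}$.
\end{theorem}

If the rotation group is replaced by its subgroup of index $2$, then degree $3$ becomes possible, and the degree is in fact unbounded.
This is shown in Section~\ref{sect:large}.

\begin{theorem}\label{thm:large}
Let $d=2^a+1$ with $a\geq1$.
For every even $n\geq192(d-1)^2$ there is a homogeneous bent function of degree $d$ in $n$ variables which is invariant under the rotation by two positions.
\end{theorem}

\section{Preliminaries}
\subsection{Bent functions}
Let $V$ be a vector space of finite dimension $n$ over $\F_2$.
A function $f:V\to\F_2$ is \emph{bent} if its \emph{Walsh sums} satisfy
\[
\sum_{x\in V}(-1)^{f(x)+\ell(x)}=\pm2^{n/2}
\]
for all linear forms $\ell$.
Adding an affine function preserves this property.
The \emph{derivative} of $f$ along $a\in V$ is $D_af(x)=f(x+a)+f(x)$.
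It is standard that $f$ is bent if and only if $D_af$ is balanced for all $a\neq0$.

Let $\langle\cdot,\cdot\rangle$ be a nondegenerate bilinear form on an $\F_2$-space $U$.
We repeatedly use that $\sum_{u\in U}(-1)^{\langle u,\xi\rangle}$ equals $\#U$ for $\xi=0$ and vanishes otherwise.
It implies that $\langle u,\Lambda v\rangle+g(v)$ is bent on $U\times U$ for every bijection $\Lambda$ and every function $g$.
This is the Maiorana--McFarland construction \cite{McF73}.

The next lemma is well known. It underlies the study of cubic bent functions through their second derivatives \cite{CC03}.

\begin{lemma}\label{lem:quad}
For $h:V\to\F_2$, the set $K$ of all $b$ for which $D_bh$ is constant is a subspace, and $b\mapsto D_bh$ is a linear form on $K$.
If $h$ is balanced and of degree at most $2$, then $D_bh=1$ for some $b\in K$.
\end{lemma}

\begin{proof}
The first claim follows from $D_{b+c}h(x)=D_bh(x+c)+D_ch(x)$.
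If $h$ has degree at most $2$ and $b\notin K$, then $D_bh$ is affine and nonconstant, hence balanced.
Therefore
\[
\Bigl(\sum_x(-1)^{h(x)}\Bigr)^2=\sum_b\sum_x(-1)^{D_bh(x)}=\#V\sum_{b\in K}(-1)^{D_bh}.
\]
The second claim follows.
\end{proof}

\subsection{Blocks and rotations}
Let $\F$ be a field of characteristic $2$.
Every function $\F_2^n\to\F$ is uniquely an $\F$-linear combination of the monomials $\prod_{i\in B}x_i$ with $B\subseteq\Z_n$.
The sets $B$ which occur are its \emph{blocks}.
A \emph{$d$-form} is a function all of whose blocks have size $d$; the zero function is allowed.
The product of a $d$-form and an $e$-form in disjoint sets of variables is a $(d+e)$-form.

Let $\rho$ be the cyclic shift of the coordinates.
A Boolean function is rotation symmetric if and only if its set of blocks is a union of $\langle\rho\rangle$-orbits.
For $n=2m$, the only involution in $\langle\rho\rangle$ is $\tau=\rho^m$.
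The blocks fixed by $\tau$ are unions of pairs $\{i,i+m\}$, so they have even size.

\subsection{Fourier coordinates}
\label{sect:fourier}
From now on $\F=\F_{128}$, with a primitive element $\zeta$ and the trace map $\Tr:\F\to\F_2$.
On the spaces $\F^k$ we use the form $\langle a,b\rangle=\sum_i\Tr(a_ib_i)$.
For $x\in\F_2^{127}$ and $j\in\Z_{127}$ let
\[
S_j=\sum_{t\in\Z_{127}}\zeta^{jt}x_t.
\]
We have $S_0\in\F_2$ and $S_{2j}=S_j^2$.
Table~\ref{tbl:cosets} lists nine cyclotomic cosets $C(j)=\{j,2j,4j,\ldots\}$.
Each of $1,\ldots,63$ occurs there exactly once up to sign, so the $18$ sets $\pm C(j)$ partition $\Z_{127}\setminus\{0\}$.
The $S_j$ determine $x$.
Hence $S_0$, together with one $S_j$ from each of the $18$ cosets, gives an $\F_2$-linear bijection $\F_2^{127}\to\F_2\times\F^{18}$.

\begin{table}[t]
\centering
\caption{Cyclotomic cosets modulo $127$}
\label{tbl:cosets}
$\begin{array}{l|rrrrrrr}
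\toprule
C(1)&1&2&4&8&16&32&-63\\
C(3)&3&6&12&24&48&-31&-62\\
C(5)&5&10&20&40&-47&33&-61\\
C(7)&7&14&28&56&-15&-30&-60\\
C(9)&9&18&36&-55&17&34&-59\\
C(11)&11&22&44&-39&49&-29&-58\\
C(13)&13&26&52&-23&-46&35&-57\\
C(19)&19&38&-51&25&50&-27&-54\\
C(21)&21&42&-43&41&-45&37&-53\\
\bottomrule
\end{array}$
\end{table}

Since $x_t^2=x_t$, the function
\[
T_{p,q}:=S_pS_q+S_{p+q}=\sum_{t\neq t'}\zeta^{pt+qt'}x_tx_{t'}
\]
is a $2$-form.

\begin{lemma}\label{lem:three}
If $q+r=p$, then $T_{p,q}S_r+S_{p+r}S_q+S_p^2$ is a $3$-form.
\end{lemma}

\begin{proof}
Write $T_{p,q}S_r$ as a sum over all $(t,t',t'')$ with $t\neq t'$.
The terms with three distinct indices add up to a $3$-form.
Those with $t''=t$ or $t''=t'$ add up to
\[
T_{p+r,q}+T_{p,q+r}=S_{p+r}S_q+S_pS_{q+r}=S_{p+r}S_q+S_p^2.\qedhere
\]
\end{proof}

\section{Fixed blocks of cubic rotation symmetric bent functions}
\label{sect:cubic}
This section contains the proof of Theorem~\ref{thm:fixed}.
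We first remove the odd part of the group, and then treat the $2$-part through its Jordan normal form.

\begin{lemma}\label{lem:odd}
Let $f$ be a bent function of degree at most $3$ on $V$ which is invariant under a linear group $H$ of odd order.
Then the restriction of $f$ to the fixed space $V^H$ is bent.
\end{lemma}

\begin{proof}
Let $0\neq a\in V^H$.
The function $h=D_af$ is balanced, $H$-invariant and of degree at most $2$.
By Lemma~\ref{lem:quad} there is a vector $b$ with $D_bh=1$, and then $D_{gb}h=1$ for all $g\in H$.
The vector $b_0=\sum_{g\in H}gb$ lies in $V^H$, and $D_{b_0}h=1$ because $\#H$ is odd.
So $h$ is balanced on $V^H$.
\end{proof}

Suppose that $\sigma$ acts on a space $V$ of dimension $2k$ as a single Jordan block with eigenvalue $1$.
Then the invariant subspaces are the spaces $V_j=\ker(\sigma+1)^j$ of dimension $j$, where $0\leq j\leq2k$.
The image of $\sigma+1$ is $V_{2k-1}$.

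\begin{lemma}\label{lem:jordan}
In this situation, let $k\geq1$ and let $f$ be a $\sigma$-invariant bent function of degree at most $3$ on $V$.
Then $f$ is not constant on $V_k$.
\end{lemma}

\begin{proof}
Assume that $f$ is constant on $V_k$.
Let $V_1=\{0,e\}$ and $h=D_ef$.
Then $h$ is balanced, $\sigma$-invariant and of degree at most $2$, and $h(0)=0$.
Take $K$ and $b$ as in Lemma~\ref{lem:quad}.

The subspace $K$ is $\sigma$-invariant.
If $K\neq V$, then $K\subseteq V_{2k-1}$, so $b=x+\sigma x$ for some $x$.
This gives $h(\sigma x)=h(x+b)=h(x)+1$, contradicting the invariance of $h$.
Hence $K=V$, and $h$ is a nonzero invariant linear form.
Its kernel is therefore $V_{2k-1}$.

If $k=1$, choose $x\notin V_1$.
Then $\sigma x=x+e$ and $h(x)=f(\sigma x)+f(x)=0$, a contradiction.

Now let $k\geq2$.
As $D_ef$ vanishes on $V_{2k-1}$, the function $f$ induces a $\sigma$-invariant function $\bar f$ of degree at most $3$ on $\bar V=V_{2k-1}/V_1$.
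Any linear form $\bar\ell$ on $\bar V$ is induced by a linear form $\ell$ on $V$ with $\ell(e)=0$.
In the Walsh sum of $f$ at $\ell$, the terms for $x$ and $x+e$ are equal if $x\in V_{2k-1}$ and cancel otherwise.
So the Walsh sum of $\bar f$ at $\bar\ell$ is $\pm2^{k-1}$, and $\bar f$ is bent.
On $\bar V$ the map $\sigma$ is a single Jordan block of size $2k-2$, and $\bar f$ is constant on $\bar V_{k-1}=V_k/V_1$.
This is impossible by induction on $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Let $f$ be as in the theorem.
Write $m=kr$ with $k$ a power of $2$ and $r$ odd.
The group $H=\langle\rho^{2k}\rangle$ has order $r$, and its fixed space $V$ consists of the vectors of period $2k$.
By Lemma~\ref{lem:odd}, $f$ is bent on $V$.

The minimal polynomial of $\rho$ on $V$ is $X^{2k}+1=(X+1)^{2k}$, so $\rho$ acts as a single Jordan block.
By Lemma~\ref{lem:jordan}, $f$ is not constant on $V_k$.
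The vectors in $V_k$ are fixed by $\rho^k$, and hence by $\tau$.

On a vector fixed by $\tau$, two monomials interchanged by $\tau$ take the same value and cancel.
So $f$ has a nonempty block fixed by $\tau$.
Its size is even and at most $3$, so it has the form $\{i,i+m\}$.
By rotation symmetry, all of these blocks occur.
\end{proof}

\section{Homogeneous rotation symmetric bent functions of degree $4$}
\label{sect:quartic}
Let $N$ be as in Theorem~\ref{thm:main}(b).
We index the variables by the group $\Z_N\times\Z_{127}$, which is cyclic of order $n=127N$.
For $i\in\Z_N$, the variables $x_{i,t}$ form the $i$-th \emph{layer}.
We write $S_j(i)$ and $T_{p,q}(i)$ for the functions of Section~\ref{sect:fourier} evaluated on this layer.

\subsection{The function}
Fix $\theta\in\F\setminus\F_2$ with $\Tr(\theta)=1$.
For $i\in\Z_N$ define
\begin{align*}
P_i&=T_{-13,1}(i)+S_{-2}(i+1)S_{-10}(i+2),\\
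W_i&=S_{-14}(i)S_{26}(i+1)+T_{4,8}(i+3),\\
P'_i&=T_{10,1}(i)+T_{-2,13}(i+1)+T_{16,-5}(i+3),\\
W'_i&=S_9(i)S_{-20}(i+2)+S_{-15}(i+1)S_4(i+2)+T_{35,-46}(i+2),\\[1ex]
L_i&=S_{-13}(i)S_{13}(i+1)+S_{10}(i)S_{-10}(i+2)+S_{-2}(i+1)S_2(i+2),\\[1ex]
R_i&=S_{-27}(i)S_1(i)S_{26}(i+1)+S_{19}(i)S_1(i)S_{-20}(i+2)\\
&\quad+S_{-17}(i+1)S_{13}(i+1)S_4(i+2)\\
&\quad+S_8(i+1)S_{16}(i+1)S_{-10}(i+2)S_{-14}(i),\\[1ex]
E_i&=T_{47,-40}(i)\,T_{13,-20}(i+1)+T_{1,8}(i)\,T_{1,-10}(i+1)\\
&\quad+T_{52,-33}(i)\,T_{1,-20}(i+1)+T_{8,13}(i)\,T_{2,-23}(i+1),\\[1ex]
Q_i&=\Tr\bigl(\theta\,T_{7,-7}(i)\bigr),
\end{align*}
and let
\begin{equation}\label{eq:f}
f=\sum_{i\in\Z_N}\Tr\bigl(P_iW_i+P'_iW'_i+L_i^2+R_i+E_i\bigr)+\sum_{i=0}^{N/2-1}Q_iQ_{i+N/2}.
\end{equation}

The terms have the following roles.
The $L_i$ provide a pairing of Maiorana--McFarland type, but they are not $4$-forms.
They are made homogeneous by the products $P_iW_i$ and $P'_iW'_i$ and the corrections $R_i$.
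Products of this kind go back to the secondary construction of Rothaus \cite{Rot76}.
They perturb the pairing, and the indices are chosen so that it stays nondegenerate.
The $E_i$ pair up the remaining nontrivial Fourier coordinates.
The last sum pairs up the $S_0(i)$ and supplies the blocks fixed by $\tau$, which a $3$-form cannot have.

\subsection{Symmetry and homogeneity}
\begin{lemma}\label{lem:sym}
The function $f$ is rotation symmetric.
\end{lemma}

\begin{proof}
It is clearly invariant under $i\mapsto i+1$.
The substitution $x_{i,t}\mapsto x_{i,t-1}$ multiplies $S_j(i)$ by $\zeta^j$ and $T_{p,q}(i)$ by $\zeta^{p+q}$.
So it multiplies $P_i$, $W_i$, $P'_i$, $W'_i$ by $\zeta^{-12}$, $\zeta^{12}$, $\zeta^{11}$, $\zeta^{-11}$, respectively.
In each term of $L_i$, $R_i$, $E_i$ and $Q_i$, the Fourier indices add up to $0$.
Hence $f$ is invariant under all of $\Z_N\times\Z_{127}$.
\end{proof}

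\begin{lemma}\label{lem:hom}
The function $f$ is a $4$-form.
\end{lemma}

\begin{proof}
The layers $i,\ldots,i+3$ are distinct because $N\geq4$.
Thus $E_i$ and $Q_iQ_{i+N/2}$ are $4$-forms, and every summand of $P_i$, $W_i$, $P'_i$, $W'_i$ is a $2$-form.

Expand $P_iW_i+P'_iW'_i$ into $4+9$ products of such summands.
In nine of them the two factors use disjoint sets of layers, so these are $4$-forms.
The other four products, together with all terms of $L_i^2+R_i$, add up to
\begin{align*}
&\bigl(T_{-13,1}S_{-14}+S_{-27}S_1+S_{-13}^2\bigr)(i)\cdot S_{26}(i+1)\\
{}+{}&\bigl(T_{10,1}S_9+S_{19}S_1+S_{10}^2\bigr)(i)\cdot S_{-20}(i+2)\\
{}+{}&\bigl(T_{-2,13}S_{-15}+S_{-17}S_{13}+S_{-2}^2\bigr)(i+1)\cdot S_4(i+2)\\
{}+{}&\bigl(S_{-2}S_{26}+S_8S_{16}\bigr)(i+1)\cdot S_{-10}(i+2)\,S_{-14}(i).
\end{align*}
Here we have used $S_j^2=S_{2j}$.
The first three brackets are $3$-forms, by Lemma~\ref{lem:three} applied to $(p,q,r)=(-13,1,-14)$, $(10,1,9)$ and $(-2,13,-15)$.
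The last bracket is the $2$-form $T_{-2,26}+T_{8,16}$, as the two terms $S_{24}$ cancel.
In each line the factors lie in different layers, so each line is a $4$-form.
Finally, the trace only acts on the coefficients of the monomials.
\end{proof}

\subsection{The Walsh sums}
We divide the Fourier coordinates into five groups, with $i$ running through $\Z_N$:
\begin{align*}
v&=(A_i,B_i,C_i)_i:=\bigl(S_1(i),S_{13}(i),S_{-10}(i)\bigr)_i,\\
u&=\bigl(S_{-13}(i),S_{10}(i),S_{-2}(i+1)\bigr)_i,\\
y&=\bigl(S_{-12}(i),S_{11}(i)\bigr)_i,\\
y'&=\bigl(S_{12}(i),S_{-11}(i)\bigr)_i,\\
z&=\bigl(S_0(i),S_{\pm7}(i),S_{\pm9}(i),S_{\pm19}(i),S_{\pm21}(i)\bigr)_i.
\end{align*}
By Table~\ref{tbl:cosets}, each coset is represented once, so these are linear coordinates on $\F_2^n$.
The table also shows:
\begin{enumerate}[(i)]
\item $S_j(i)$ depends only on $v$ if $j$ is one of
\[
1,2,4,8,16,\qquad 13,26,52,-23,-46,35,\qquad -5,-10,-20,-40,47,-33.
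\]
\item $S_j(i)$ is an $\F_2$-linear function of $z$ if $j$ is one of $9,19,-14,-15,-17,-27$.
\end{enumerate}

\begin{lemma}\label{lem:inner}
The function
\[
G(z)=\sum_{i\in\Z_N}\ \sum_{j\in\{7,9,19,21\}}\Tr\bigl(S_j(i)S_{-j}(i+1)\bigr)+\sum_{i=0}^{N/2-1}Q_iQ_{i+N/2}
\]
is a bent function of the $57N$ binary coordinates of $z$.
\end{lemma}

\begin{proof}
The parts with $j=9,19,21$ are bent and involve variables of their own, so we may drop them.
We have $Q_i=S_0(i)+\Tr(\theta S_7(i)S_{-7}(i))$.
So in a Walsh sum we may sum over the $Q_i$ in place of the $S_0(i)$.
The part $\sum_i\varepsilon_iS_0(i)$ of the given linear form becomes
\[
\sum_i\varepsilon_iQ_i+\sum_i\varepsilon_i\Tr\bigl(\theta S_7(i)S_{-7}(i)\bigr).
\]
Summation over the $Q_i$ gives a factor $\pm2^{N/2}$.
What remains is a Walsh sum of
\[
\sum_i\Tr\Bigl(S_7(i)\bigl(S_{-7}(i+1)+\varepsilon_i\theta S_{-7}(i)\bigr)\Bigr).
\]
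This function is bent provided that the equations $s_{i+1}=\varepsilon_i\theta s_i$, $i\in\Z_N$, have only the zero solution in $\F^N$.
They imply $s_i=\theta^N\bigl(\prod_k\varepsilon_k\bigr)s_i$.
As $\theta$ has order $127$ and $127\nmid N$, we get $s_i=0$.
\end{proof}

\begin{lemma}\label{lem:bij}
Let $w=(W_i,W'_i)_i$ be an arbitrary element of $\F^{2N}$, and define
\begin{align*}
\Gamma w&=\bigl(W_i,\ W'_i+W'_{i-1}+W'_{i-3}\bigr)_i,\\
\Lambda_wv&=\bigl(B_{i+1}+W_iA_i,\ \ C_{i+2}+W'_iA_i,\ \ A_{i+2}^2+W'_iB_{i+1}+W_iC_{i+2}\bigr)_i.
\end{align*}
Then $\Gamma$ is a bijection of $\F^{2N}$, and $\Lambda_w$ is a bijection of $\F^{3N}$ for every $w$.
\end{lemma}

\begin{proof}
The roots of $1+X+X^3$ have order $7$.
Since $7\nmid N$, this polynomial is coprime to $X^N-1$, so $\Gamma$ is invertible.

The map $\Lambda_w$ is $\F_2$-linear.
If $\Lambda_wv=0$, then $B_{i+1}=W_iA_i$ and $C_{i+2}=W'_iA_i$.
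The third component now reads
\[
0=A_{i+2}^2+W'_iW_iA_i+W_iW'_iA_i=A_{i+2}^2.
\]
So all $A_i$ vanish, and then so do all $B_i$ and $C_i$.
\end{proof}

\begin{lemma}\label{lem:bent}
The function $f$ is bent.
\end{lemma}

\begin{proof}
Call a function of $(v,z)$ \emph{$z$-affine} if it is $\F_2$-affine in $z$ for each fixed $v$.
By (i) and (ii), both $W_i+S_{12}(i+3)$ and $W'_i+S_{-11}(i+2)$ are $z$-affine.
So we may replace the coordinates $y'$ by $w=(W_i,W'_i)_i$.
This change of variables is bijective, and $y'$ is a linear function of $w$ plus a $z$-affine function.

Next, we have
\begin{align*}
P_i&=S_{-12}(i)+S_{-13}(i)A_i+S_{-2}(i+1)C_{i+2},\\
P'_i&=S_{11}(i)+S_{11}(i+1)+S_{11}(i+3)+S_{10}(i)A_i+S_{-2}(i+1)B_{i+1}\\
&\quad+S_{16}(i+3)S_{-5}(i+3),\\
L_i&=S_{-13}(i)B_{i+1}+S_{10}(i)C_{i+2}+S_{-2}(i+1)A_{i+2}^2.
\end{align*}
Since $\Tr(L_i^2)=\Tr(L_i)$, it follows that
\[
\sum_i\Tr\bigl(P_iW_i+P'_iW'_i+L_i^2\bigr)=\langle y,\Gamma w\rangle+\langle u,\Lambda_wv\rangle+g_0(v,w)
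\]
for some function $g_0$.

By (i) and (ii), each $R_i$ is $z$-affine.
By (i), the eight factors in $E_i$ are $S_7(i)$, $S_{-7}(i+1)$, $S_9(i)$, $S_{-9}(i+1)$, $S_{19}(i)$, $S_{-19}(i+1)$, $S_{21}(i)$ and $S_{-21}(i+1)$, each up to a summand depending only on $v$.
So the remaining terms of \eqref{eq:f} add up to $G(z)$ plus a $z$-affine function.

Now let $\ell$ be a linear form on $\F_2^n$.
In the coordinates $(y,w,u,v,z)$ we obtain
\[
f+\ell=\langle y,\Gamma w+\eta\rangle+\langle u,\Lambda_wv+\xi\rangle+g(v,w)+G(z)+\alpha(v,z),
\]
where $\eta$ and $\xi$ are constant, $g$ is some function and $\alpha$ is $z$-affine.
We sum $(-1)^{f+\ell}$ over $y$, then over $u$, and then over $z$.
By Lemma~\ref{lem:bij}, the sum over $y$ vanishes for all but one value of $w$, where it gives the factor $2^{14N}$.
For this $w$, the sum over $u$ vanishes for all but one value of $v$, where it gives the factor $2^{21N}$.
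For this $v$, the sum over $z$ is $\pm2^{57N/2}$ by Lemma~\ref{lem:inner}.
The Walsh sum is therefore $\pm2^{127N/2}$.
\end{proof}

A bent function is nonzero, so Lemmas~\ref{lem:sym}, \ref{lem:hom} and~\ref{lem:bent} prove part (b) of Theorem~\ref{thm:main}.
Part (a) follows from Theorem~\ref{thm:fixed}, because a $3$-form has no block of size $2$.

\section{Homogeneous bent functions of larger degree}
\label{sect:large}
In this section the group has two orbits on the variables.
The construction borrows majority logic decoding from coding theory \cite{Mas63}.
Let $q=d-1=2^a$, and let $\Maj$ be the elementary symmetric polynomial of degree $q$ in $2q-1$ variables.

\begin{lemma}\label{lem:maj}
For all $c,y_1,\ldots,y_{2q-1}\in\F_2$ we have
\[
\Maj(c+y_1,\ldots,c+y_{2q-1})=c+\Maj(y_1,\ldots,y_{2q-1}).
\]
\end{lemma}

\begin{proof}
On a vector of weight $k\leq2q-1$, the value of $\Maj$ is $\binom kq$ modulo $2$.
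By Lucas' theorem, this is $1$ exactly if $k\geq q$.
Complementing the vector replaces $k$ by $2q-1-k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
A set of integers is a \emph{Sidon set} if the differences of its ordered pairs of distinct elements are all different.
For each prime $p$, there is a Sidon set of size $p$ in the interval $[0,2p^2)$ \cite{ET41}.
Taking $2q<p<4q$, we find a Sidon set $I\subseteq[0,h]$ of size $2q-2$ with $h<32q^2$.
For $m=n/2\geq96q^2$ this gives $m\geq3h+2$.

Name the variables alternately $x_i$ and $z_i$, with $i\in\Z_m$.
Put
\[
v_i=z_i+\sum_{e\in I}x_{i+e},
\qquad
f=\sum_{i\in\Z_m}v_{i+h+1}\cdot\Maj\bigl(x_i,\ (x_i+v_{i-e})_{e\in I}\bigr).
\]
This function is invariant under $i\mapsto i+1$, which is the rotation by two positions.
The $x_i$ and $v_i$ are linear coordinates on $\F_2^n$, and Lemma~\ref{lem:maj} gives $f=\sum_ix_iv_{i+h+1}+g(v)$ for some function $g$.
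So $f$ is bent.

For $e\in I$ we have
\[
x_i+v_{i-e}=z_{i-e}+\sum_{e'\in I\setminus\{e\}}x_{i+e'-e}.
\]
By the Sidon property, these linear forms and $x_i$ involve pairwise disjoint sets of variables, with indices in $[i-h,i+h]$.
The indices in $v_{i+h+1}$ lie in $[i+h+1,i+2h+1]$.
As $m\geq3h+2$, no coincidences arise modulo $m$.
Hence $f$ is a sum of products of $q+1$ linear forms in disjoint variables, and so it is a $d$-form.
\end{proof}

\section{Conclusion}
The conjecture of St\u{a}nic\u{a} and Maitra holds in degree $3$, because the involution in the rotation group must fix a block.
It fails in degree $4$.
Moreover, homogeneous bent functions exist in arbitrarily large degrees.

We have not tried to minimize the number of variables, and $508$ may be far from optimal.
It remains open whether a homogeneous rotation symmetric bent function of degree at least $5$ exists.
Without the symmetry requirement, the smallest degree left undecided is $6$.

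\end{document}
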